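\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath}
\usepackage{cite}
\numberwithin{equation}{section}

\newcommand{\cA}{{\cal A}}
\newcommand{\cC}{{\cal C}}
\newcommand{\cM}{{\cal M}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cO}{{\cal O}}
\newcommand{\cR}{{\cal R}}
\newcommand{\la}{\lambda}
\newcommand{\lt}{\tilde{\lambda}}
\newcommand{\ep}{\epsilon}
\newcommand{\s}{\sigma}
\newcommand{\ab}[1]{\langle #1\rangle}
\newcommand{\PT}{{\rm PT}}
\newcommand{\bz}{{\bf z}}
\newcommand{\bw}{{\bf w}}
\newcommand{\Jb}{\bar{J}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large \bf An MHV Recursion Relation for Gravity Amplitudes}

\vspace{36pt}
{\bf Abstract}
\end{center}

\noindent
The BCFW recursion relation carries over from Yang-Mills to gravity, but the shift which generates MHV diagrams does not. Under it, the next-to-MHV (NMHV) amplitude of $n$ gravitons grows as $z^{n-12}$. We remove this obstruction by lifting the shift and the polarisations into two auxiliary null directions. The lifted amplitude is $\cO(z^{-4})$ for any number of gravitons and in every sector beyond MHV, so it obeys a recursion relation with no boundary term. From this we obtain a closed formula for the $n$-graviton NMHV amplitude, with one term per factorisation channel, each bilinear in determinants of Hodges type. The formula also gives the boundary term of the unlifted shift for all $n$. We end by proving an MHV vertex expansion which holds at all multiplicities up to the N$^4$MHV level.

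\newpage

\section{Introduction}

On-shell methods have transformed the calculation of graviton amplitudes. The recursion relation of Britto, Cachazo, Feng and Witten (BCFW) \cite{bcfw} was carried over to gravity by Bedford, Brandhuber, Spence and Travaglini \cite{bbst}, who solved it in the MHV sector, and by Cachazo and Svr\v{c}ek \cite{cs}. The absence of a boundary term was later proved in general \cite{bbc,ak}, the amplitude falling as $z^{-2}$. The MHV formula of \cite{bbst} has since been superseded by a sum over trees \cite{nsvw} and by the determinant of Hodges \cite{hodges}.

Beyond the MHV sector the known results are less explicit. The general solution of the recursion \cite{dsvw} contains a sum over $(n-2)!$ orderings, and the worldsheet formulae \cite{csm,chy} are sums over the roots of polynomial equations. Compact NMHV expressions have been found for small $n$ \cite{nmhv}.

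In Yang-Mills the passage from MHV to general amplitudes is made by the diagrams of Cachazo, Svr\v{c}ek and Witten (CSW) \cite{csw}, and the lack of a gravitational counterpart was already noted in \cite{bbst}. Risager derived these diagrams by shifting the spinors $\lt$ of the negative helicity legs \cite{risager}, and the same shift was applied to gravity in \cite{bdipr}. However, the shifted NMHV amplitude behaves as $z^{n-12}$, so the expansion fails from twelve points on \cite{bbc,bef}.

Several works have addressed this failure. Conde and Rajabi gave a recursive procedure for the missing boundary term and evaluated it at $n=12$ \cite{cr}. Penante, Rajabi and Sizov found a residue theorem with no contribution at infinity, and worked it out at six and seven points \cite{prs}. Belayneh, Cachazo and Leon obtained the leading large-$z$ coefficient for all $n$, together with a numerical algorithm for the boundary term \cite{bcl}. To our knowledge, neither a closed form for this term nor an expansion in on-shell MHV vertices has been available for general $n$.

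The source of the difficulty can be seen in the soft factor of a positive helicity graviton. It contains two contractions of a polarisation vector with a shifted momentum and only one propagator, so it grows linearly with $z$. This suggests holding one of the two contractions fixed. That cannot be done in four dimensions, but we will see that it can be done in six, without changing the amplitude at $z=0$.

We obtain three results in this way. Let $K\geq3$ be the number of negative helicity gravitons.
\begin{itemize}
\item[{\bf 1.}] For all $n$ and $K$ the lifted amplitude is $\cO(z^{-4})$. It obeys the recursion relation \eqref{rec}, in which both sub-amplitudes have fewer than $K$ negative helicities.
\item[{\bf 2.}] For all $n$ the NMHV amplitude is given by the determinant formula \eqref{nmhv}, which has $3(2^{n-3}-1)$ terms. The boundary term of the Risager shift is \eqref{boundary}.
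\item[{\bf 3.}] For all $n$ and $K\leq6$ the amplitude is the sum \eqref{rules} over CSW diagrams, with on-shell vertices of the lifted theory. We have not proved this for $K\geq7$.
\end{itemize}

Our derivations start from two published results, both stated below. One is the double copy \cite{klt,bcj} with the spanning tree numerators of \cite{trees,et}. The other is the super MHV vertex expansion of gauge theory \cite{efk,kn}. Substituting MHV diagrams into a double copy formula has always been possible, but it leaves a factorial sum which does not separate into vertices. What is new here is the shift, and the separation and resummation to which it leads.

The paper is arranged in the order of the list above. Section 2 constructs the shift and proves the recursion relation. Section 3 solves it for NMHV amplitudes, and section 4 treats larger $K$. A factorisation property used there is proved in the appendix.

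For other uses of extra dimensions to adjust scalar products, see \cite{crsw}. For other multi-line shifts of gravity amplitudes, see \cite{infinity}.

\section{The lifted recursion relation in gravity}

We consider tree amplitudes in which legs $1,\ldots,K$ have negative helicity and the others have positive helicity. The momenta $p_i=\la_i\lt_i$ and a reference spinor $\mu$, of the same chirality as $\lt$, are generic. We normalise the scalar product by $(\la\lt)\cdot(\la'\lt')=\ab{\la\la'}[\lt\lt']$ and write $P^2:=\frac12P\cdot P$, so that $(p_i+p_l)^2=\ab{il}[il]$. Overall constants which depend only on $n$ and $K$ are dropped.

We first recall the double copy. Take null momenta $k_i$ in any dimension, summing to zero, and two sets of transverse vectors $\xi_i$ and $\ep_i$. The tree amplitude of gravity coupled to a dilaton and a two-form, with polarisations $\xi_i\otimes\ep_i$, is \cite{chy,trees,et}
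\begin{equation}
\label{dc}
\cM\ =\ \sum_\alpha N_\alpha\,\cA(\alpha)\ .
\end{equation}
The sum is over orderings $\alpha=(1,\ldots,2)$ which begin with $1$ and end with $2$, and $\cA(\alpha)$ is the colour-ordered Yang-Mills amplitude with polarisations $\xi_i$. For four-dimensional helicity vectors $\xi_i=\ep_i$, this is the amplitude of Einstein gravity.

The numerator $N_\alpha$ is a sum over the trees obtained by drawing an arrow from each leg other than $2$ to some leg on its right in $\alpha$. With $f_i=k_i\otimes\ep_i-\ep_i\otimes k_i$, the weight of a tree is built as follows.%
\footnote{This is Algorithm 1 of \cite{et}, with the ordering reversed and the end legs renamed.}
The path $1\to i_1\to\cdots\to i_r\to2$, called the baseline, gives the factor
\begin{equation}
\label{base}
\ep_1\cdot f_{i_1}\cdots f_{i_r}\cdot\ep_2\ .
\end{equation}
One then takes the lowest label $l$ not yet used, and follows the arrows $l\to i_1\to\cdots\to i_r\to m$ until they reach a leg $m$ which has been used. This side path gives the factor
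\begin{equation}
\label{side}
\ep_l\cdot f_{i_1}\cdots f_{i_r}\cdot k_m\ ,
\end{equation}
and the step is repeated until no legs remain.

We can now define the shift. Let $\kappa$ and $\bar\kappa$ be null vectors orthogonal to the four physical dimensions, with $\kappa\cdot\bar\kappa=1$. For any spinor $\la$ put
\begin{equation}
q(\la)\ :=\ \la\mu+\ab{3\la}\,\kappa\ .
\end{equation}
We shift the negative helicity legs by
\begin{equation}
\label{shift}
k_a(\bz)\ =\ p_a+z_a\,q(\la_a)\ ,\qquad \sum_{a=1}^Kz_a\la_a=0\ ,
\end{equation}
and keep $k_j=p_j$ for $j>K$. The allowed vectors $\bz=(z_1,\ldots,z_K)$ form a space $Z$ of dimension $K-2$. All momenta stay null, and their sum vanishes because $q$ is linear. The four-dimensional part of \eqref{shift} is Risager's shift $\lt_a\to\lt_a+z_a\mu$.

The polarisations are independent of $\bz$. For $a\leq K<j$ they are
\begin{equation}
\label{pol}
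\xi_a=\ep_a=\frac{\la_a\mu}{[\mu a]}\ ,\qquad
\xi_j=\frac{\la_3\lt_j}{\ab{3j}}\ ,\qquad
\ep_j=\frac{\la_3\lt_j-[j\mu]\,\bar\kappa}{\ab{3j}}\ .
\end{equation}
In four-dimensional language, each shifted leg acquires a charge, and each positive helicity graviton is mixed with a photon which couples to that charge. The admixture is chosen so that
\begin{equation}
\label{orth}
\ep_i\cdot q(\la)=0\ ,\qquad q(\la)\cdot q(\la')=0
\end{equation}
for all $i$, $\la$ and $\la'$.

Let $\cM(\bz)$ be the amplitude \eqref{dc} with these data. At $\bz=0$ the vector $\bar\kappa$ is orthogonal to every vector present, so $\cM(0)$ is the graviton amplitude we want. Likewise $\kappa$ drops out of all products among the $k_i$ and $\xi_i$. Hence $\cA(\alpha)$ is the ordinary four-dimensional gluon amplitude at Risager-shifted momenta. We estimate the two factors in \eqref{dc} in turn.

By \eqref{orth}, the products $\ep_i\cdot\ep_l$ and $\ep_i\cdot k_l$ are independent of $\bz$, and $k_i\cdot k_l$ is at most linear. The tensors $f_j$ with $j>K$ are constant. So is $f_3$, since $q(\la_3)$ is proportional to $\ep_3$. The degree in $\bz$ of \eqref{base} is therefore at most the number of legs from $\{4,\ldots,K\}$ on the baseline.

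A side path \eqref{side} contains equally many momenta and polarisation vectors. Each of its terms thus has as many factors $k\cdot k$ as factors $\ep\cdot\ep$. By \eqref{pol}, the product $\ep_i\cdot\ep_l$ vanishes unless one of the two legs has negative helicity and is not leg $3$. As $\ep_1$ and $\ep_2$ do not occur in \eqref{side}, its degree is at most the number of legs from $\{4,\ldots,K\}$ among $l,i_1,\ldots,i_r$. No leg is counted in two different paths, and so
\begin{equation}
\label{deg}
\deg_{\bz}N_\alpha\ \leq\ K-3\ ,
\end{equation}
whatever the value of $n$.

For the gauge theory factor we use MHV diagrams. A diagram $T$ is a tree with $n$ labelled external legs and $K-1$ vertices, each at least trivalent. Each of its $K-2$ internal lines $e$ cuts off a set $R_e$ of external legs, with total momentum $P_e$ and CSW spinor
\begin{equation}
\label{cswspinor}
\la_e\ :=\ \sum_{l\in R_e}[\mu l]\,\la_l\ .
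\end{equation}
The shift leaves $\la_e$ unchanged, while
\begin{equation}
P_e^2(\bz)=P_e^2+\ell_e(\bz)\ ,\qquad
\ell_e(\bz):=\sum_{a\in R_e,\ a\leq K}z_a\ab{ae}\ .
\end{equation}
If $T$ is planar for the ordering $\alpha$, let $\PT_T(\alpha)$ be the product over its vertices of the Parke-Taylor factors $1/(\ab{i_1i_2}\cdots\ab{i_ri_1})$, in the induced cyclic orders. Otherwise set $\PT_T(\alpha)=0$. The $\cN=4$ superamplitude is
\begin{equation}
\label{super}
\delta^{(8)}\Big(\sum_i\la_i\eta_i\Big)\sum_T\PT_T(\alpha)\prod_e\frac1{P_e^2}
\prod_{A=1}^4\Big(\sum_{i\in R_e}\ab{ie}\eta_i^A+P_e^2\,\zeta^A\Big)\ .
\end{equation}
This was proved for $\zeta=0$ in \cite{efk}. Kiermaier and Naculich showed that the sum is independent of the Grassmann parameters $\zeta^A$, which may be chosen linear in the $\eta_i^A$; see Eq.~(3.31) of \cite{kn}.

Take four linear forms $\varphi_A$ on $\mathbb{C}^K$ and set $\zeta^A=-\varphi_A(\eta_1^A,\ldots,\eta_K^A)$. The gluon amplitude is the coefficient of $\prod_A\prod_{a\leq K}\eta_a^A$, namely
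\begin{equation}
\label{master}
\cA(\alpha)\ =\ \sum_T\frac{\PT_T(\alpha)}{\prod_eP_e^2}\ \prod_{A=1}^4\Delta_T(\varphi_A)\ .
\end{equation}
Here $\Delta_T(\varphi)$ is the determinant of $K$ linear forms on $\mathbb{C}^K$: the two components of $\sum_az_a\la_a$, and the $K-2$ forms $\ell_e-P_e^2\varphi$.

At $\varphi_A=0$ these are the CSW rules. We call $T$ a CSW diagram if helicities can be assigned to its internal lines so that each vertex $v$ has exactly two negative legs $a_v,b_v$. In that case $\Delta_T(0)^4=\prod_v\ab{a_vb_v}^4$, and otherwise $\Delta_T(0)=0$.

Now put $\bz=z\bw$, with $\bw$ a generic vector in $Z$. We apply \eqref{master} at the shifted momenta, choosing every $\varphi_A$ equal to $\varphi/z$, where $\varphi(\bw)=1$. The row of the determinant belonging to $e$ becomes
\begin{equation}
\ell_e-\ell_e(\bw)\,\varphi-\frac{P_e^2}{z}\,\varphi\ .
\end{equation}
At $z=\infty$ all $K$ rows annihilate $\bw$, so each of the four determinants is $\cO(1/z)$.

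A propagator fails to fall off only if $\ell_e(\bw)=0$. As $\bw$ is generic, $\ell_e$ then vanishes on all of $Z$ and is a combination of the first two rows. Modulo those rows, the row of $e$ is a multiple of $\varphi$, so a diagram with two such lines vanishes. Every surviving diagram therefore has at least $K-3$ propagators of order $1/z$, and
\begin{equation}
\label{ymfall}
\cA(\alpha)\ =\ \cO(z^{-K-1})\ .
\end{equation}
Inserting \eqref{deg} and \eqref{ymfall} into \eqref{dc}, we conclude that
\begin{equation}
\label{fall}
\cM(z\bw)\ =\ \cO(z^{-4})\qquad\mbox{for all $n$ and all $K\geq3$}\ .
\end{equation}

The integral of $\cM(z\bw)/z$ over a large circle thus vanishes. The function $\cM(z\bw)$ is an on-shell tree amplitude of a local six-dimensional theory. It has simple poles at the points $z_P$ where a channel $P$ goes on shell, and it factorises there. Summing the residues gives the recursion relation
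\begin{equation}
\label{rec}
\cM(0)\ =\ \sum_P\,\sum_{\rm states}\frac{\cM_L(z_P)\,\cM_R(z_P)}{P^2}\ .
\end{equation}
By \eqref{fall} there are also three bonus relations: the right hand side vanishes if each term is multiplied by $z_P$, by $z_P^2$, or by $z_P^3$.

In the sum over states, the second polarisation vector $\ep$ takes four transverse values. For the first vector $\xi$ only the two four-dimensional helicities contribute. The other two terms of the completeness relation have $\xi=\kappa$ on one side of the channel, and there the Yang-Mills factor vanishes. We can therefore label the sub-amplitudes by the helicities of their Yang-Mills factors.

Since no $\la_i$ is shifted, the three-point amplitude $(++-)$ vanishes at the poles. Each side then needs at least two negative helicities, and so has at most $K-1$. This is the property which makes \eqref{rec} a recursion of MHV type.

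\section{Application to NMHV gravity amplitudes}

We now compute $\cM(1^-,2^-,3^-,4^+,\ldots,n^+)$. A channel contains one negative leg $c\in\{1,2,3\}$ and a non-empty set $J$ of positive legs. We write $R=\{c\}\cup J$, denote its momentum by $P_{cJ}$, and let $\Jb$ be the set of remaining positive legs. The spinor $\la_e$ is given by \eqref{cswspinor} with $R_e=R$.

By \eqref{deg}, the numerators $N_\alpha$ are now independent of the shift. Equations \eqref{dc} and \eqref{master} give
\begin{equation}
\label{poles}
\cM(\bz)=\sum_{c,J}\frac{\cR_c(J)}{P_{cJ}^2(\bz)}\ ,\qquad
\cR_c(J)=\ab{ab}^4\ab{ce}^4\sum_\alpha N_\alpha\,\PT_T(\alpha)\ ,
\end{equation}
where $\{a,b,c\}=\{1,2,3\}$ and $T$ is the diagram with this channel. Thus $\cR_c(J)$ is the numerator of the corresponding term of \eqref{rec}. It can be evaluated at $\bz=0$, entirely in four dimensions.

The answer is expressed through a matrix of the type introduced in \cite{hodges}. Given two legs $a,b$ and a set $S$ of positive legs, define for $j,j'\in S$
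\begin{equation}
\label{Phi}
\Phi_{jj'}=-\frac{[jj']}{\ab{jj'}}\quad(j\neq j')\ ,\qquad
\Phi_{jj}=\sum_{l\in S\cup\{a\},\ l\neq j}\frac{[jl]}{\ab{jl}}\,\frac{\ab{3l}\ab{lb}}{\ab{3j}\ab{jb}}\ .
\end{equation}
Adding one row and one column defines a spinor $W(a,b;S)$, through its bracket with an arbitrary spinor $\nu$:
\begin{equation}
\label{W}
[W(a,b;S)\,\nu]\ :=\ \det\begin{pmatrix}
[\mu\nu]/\ab{ab}&-[\mu j']/\ab{aj'}\\[4pt]
[j\nu]/\ab{jb}&\Phi_{jj'}
\end{pmatrix}\ .
\end{equation}
In particular $W(a,b;\emptyset)=\mu/\ab{ab}$. We also need the half-soft function \cite{bdpr,nsvw},
\begin{equation}
\label{H}
H(J)\ :=\ \sum_{{\rm trees\ on}\ J}\ \prod_{{\rm edges}\ il}\frac{[il]}{\ab{il}}\
\prod_{j\in J}\big(\ab{3j}\ab{je}\big)^{\deg j-2}\ .
\end{equation}
This too is a determinant, by the matrix-tree theorem \cite{fh}. One forms $\Phi$ for $(a,b;S)=(3,e;J)$, deletes the row and column of any $j_0\in J$, and divides the minor by $(\ab{3j_0}\ab{j_0e})^2$.

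There are two kinds of diagram, whose values we derive in section 3.2.
\begin{itemize}
\item[{\bf 1.}] For $c=3$, the internal line is a positive leg of the vertex containing $1$ and $2$. With $\lt_e:=\sum_{j\in J}\ab{3j}\lt_j/\ab{3e}$,
\begin{equation}
\label{R3}
\cR_3(J)\ =\ \frac{\ab{12}^4\ab{3e}^6}{[\mu1][\mu2]}\ H(J)\ [\mu\,W(1,2;\Jb\cup e)]\ .
\end{equation}
\item[{\bf 2.}] For $c=2$,
\begin{equation}
\label{R2}
\cR_2(J)\ =\ \frac{\ab{13}^5\ab{2e}^4}{[\mu1][\mu2]\ab{3e}\ab{e1}}\ [W(1,e;\Jb)\,W(2,e;J)]\ ,
\end{equation}
and $\cR_1(J)$ follows by exchanging $1$ and $2$.
\end{itemize}

\subsection{Four and five graviton scattering}

Two examples, small enough to be worked by hand, show how these expressions are used. In both we rescale the spinors so that $[\mu i]=1$ for every external leg, which implies $\sum_i\la_i=0$.

At four points the amplitude must vanish. The only choice is $J=\{4\}$, and \eqref{R3} and \eqref{R2} give
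\begin{equation}
\cM(1^-,2^-,3^-,4^+)=\frac{\ab{12}^2\ab{34}^2}{s_{34}}+\frac{\ab{31}^2\ab{24}^2}{s_{24}}+\frac{\ab{23}^2\ab{14}^2}{s_{14}}\ ,
\end{equation}
where $s_{il}=\ab{il}[il]$. By momentum conservation the ratios $\ab{12}/[34]$, $\ab{31}/[24]$ and $\ab{23}/[14]$ are equal. The sum is therefore proportional to $s_{34}+s_{24}+s_{14}=0$.

At five points we take each bracket to be the determinant of its two spinors, and choose $\mu=(1,0)$ and
\begin{equation}
\begin{aligned}
\la_1,\ldots,\la_5&=(4,3),\ (-8,-5),\ (1,0),\ (0,1),\ (3,1)\ ,\\
\lt_1,\ldots,\lt_5&=(0,1),\ (1,1),\ (-1,1),\ (2,1),\ (3,1)\ .
\end{aligned}
\end{equation}
For $c=2$ and $J=\{4\}$, for instance, we have $\la_e=(-8,-4)$ and $P_{24}^2=8$. The two spinors in \eqref{R2} are $(\lt_5-9\mu)/20$ and $-(\lt_4+5\mu)/64$, and their bracket is $13/1280$. The nine terms $\cR_c(J)/P_{cJ}^2$ are
\begin{equation}
\begin{array}{c|ccc}
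 &J=\{4\}&J=\{5\}&J=\{4,5\}\\ \hline
c=3&20992/315&29/12&32/3\\
c=2&-3159/80&-28917/160&89/1120\\
c=1&53125/1344&203125/2016&-179/1344
\end{array}
\end{equation}
and they add up to $-19/72$. This amplitude is also the parity conjugate of an MHV amplitude. The three trees in the formula of \cite{nsvw} give $\frac12-\frac5{36}-\frac58=-\frac{19}{72}$, in agreement.

\subsection{General formula for NMHV scattering}

To perform the sum over orderings in \eqref{poles} for any $n$, we introduce auxiliary points $\s_i$, with $\s_{il}=\s_i-\s_l$, and the function
\begin{equation}
\label{I}
I(\s):=\sum_\alpha N_\alpha\,\PT(\alpha)\ ,\qquad
\PT(\alpha):=\frac1{\s_{\alpha_1\alpha_2}\cdots\s_{\alpha_n\alpha_1}}\ .
\end{equation}
The $\s_i$ are free variables, and no scattering equations are imposed. We first evaluate $I$, and then extract $\cR_c(J)$ from it as a limit.

Summing over the insertions of a leg $i$ anywhere between $1$ and $l$ multiplies a Parke-Taylor factor by $\s_{1l}/(\s_{1i}\s_{il})$. By repeated insertion, the orderings compatible with a given tree add up to
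\begin{equation}
\label{cayley}
\frac1{\s_{21}\,\s_{1i_1}\cdots\s_{i_r2}}\ \prod_{i\to l}\frac{\s_{1l}}{\s_{1i}\s_{il}}\ ,
\end{equation}
where the product is over the arrows off the baseline.

For $K=3$ the vectors $\ep_3,\ldots,\ep_n$ are mutually orthogonal. A side path \eqref{side} then reduces to one factor $\ep_i\cdot k_l$ for each of its arrows $i\to l$. For a positive leg this factor is
\begin{equation}
\ep_j\cdot k_l\ =\ [jl]\,\frac{\ab{3l}}{\ab{3j}}\ ,
\end{equation}
so no arrow off the baseline can end on leg $3$. On the baseline we use the Schouten identity in the form
\begin{equation}
(\rho\tilde\rho)\cdot f_j=[\tilde\rho j]\,\rho\lt_j\ ,\qquad
(\rho\tilde\rho)\cdot f_3=\ab{\rho3}\,\la_3\tilde\rho\ .
\end{equation}
A baseline through the positive legs $j_1,\ldots,j_r$ therefore has weight $\ab{12}[\mu j_1][j_1j_2]\cdots[j_r\mu]/([\mu1][\mu2])$. If it also passes through $3$, in any position, then $\ab{12}$ is replaced by $\ab{13}\ab{32}$.

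Leg $3$ is thus either a leaf, or a point of the baseline with nothing attached. Summing over its positions gives a factor which does not depend on the rest of the tree:%
\footnote{Related four-dimensional factorisations of the Pfaffian of \cite{chy} appear in \cite{pf4d}.}
\begin{equation}
\label{XD}
I=\frac{X\,D}{[\mu1][\mu2]\,\s_{21}}\ ,\qquad
X=\ab{12}\sum_{l\neq3}\frac{\ab{3l}[\mu l]}{[\mu3]\,\s_{3l}}
+\ab{13}\ab{32}\frac{\s_{12}}{\s_{13}\s_{32}}\ .
\end{equation}
The remaining sum is
\begin{equation}
\label{D}
D\ =\ \sum_{(j_1,\ldots,j_r)}\frac{[\mu j_1][j_1j_2]\cdots[j_r\mu]}{\s_{1j_1}\s_{j_1j_2}\cdots\s_{j_r2}}\ F\ ,
\end{equation}
where $F$ is the sum over forests which attach the other positive legs to the baseline.

By the matrix-tree theorem, $F$ is a determinant indexed by those legs. Since $\s_{1l}/(\s_{1j}\s_{jl})=1/\s_{jl}-1/\s_{j1}$ and $\sum_l\ep_j\cdot k_l=0$, its diagonal entries are $\sum_{l\neq j}\ep_j\cdot k_l/\s_{jl}$. Conjugation by a diagonal matrix brings the other entries to $-\ep_j\cdot k_{j'}/\s_{jj'}$, or equally to $-[jj']/\s_{jj'}$. We may therefore give each arrow of the forest the simpler weight $\ep_j\cdot k_l/\s_{jl}$, provided arrows are also allowed to end on leg $1$.

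In this form $D$ is visibly even under $1\leftrightarrow2$, while $X$ and $\s_{21}$ are odd. Hence $I$ is symmetric, and $\cR_1$ will follow from $\cR_2$.

To relate $D$ to \eqref{W}, recall that a cofactor of a matrix is a sum over paths between its two indices, multiplied by the complementary principal minors. This gives
\begin{equation}
\label{Wpaths}
W(a,b;S)=\frac{\mu}{\ab{ab}}\det\Phi
+\sum_{(j_1,\ldots,j_r)}\frac{[\mu j_1]\cdots[j_{r-1}j_r]\ \lt_{j_r}}{\ab{aj_1}\ab{j_1j_2}\cdots\ab{j_rb}}\,
\det\Phi_{S\setminus\{j_1,\ldots,j_r\}}\ ,
\end{equation}
where the sum is over non-empty sequences of distinct elements of $S$.

Next we isolate the channel $R$, whose complement we call $L$. Put $\s_i=\s_e+ty_i$ for $i\in R$. As $t\to0$, the product $t^{|R|-1}\PT(\alpha)$ vanishes unless the legs of $R$ are cyclically consecutive, say in the order $r_1,\ldots,r_m$. In that case it tends to the Parke-Taylor factor of $L\cup e$ divided by $y_{r_1r_2}\cdots y_{r_{m-1}r_m}$. The limit becomes $\PT_T(\alpha)$ if we substitute
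\begin{equation}
\label{subst}
\s_{il}=\frac{\ab{il}}{\ab{ix}\ab{lx}}\quad(i,l\in L\cup e)\ ,\qquad
y_{il}=\frac{\ab{il}}{\ab{ie}\ab{le}}\quad(i,l\in R)\ ,
\end{equation}
and multiply by
\begin{equation}
\label{jac}
-\prod_{i\in L\cup e}\ab{ix}^{-2}\ \prod_{i\in R}\ab{ie}^{-2}\ .
\end{equation}
Here $x$ is an arbitrary spinor. The same operations applied to \eqref{XD} give $\sum_\alpha N_\alpha\PT_T(\alpha)$, and the result is independent of $x$.

Consider first $R=\{3\}\cup J$. The factor $X$ has a simple pole in $t$. Using $\sum_{l\in R}[\mu l]\ab{le}=0$ we find
\begin{equation}
\label{X3}
tX\ \to\ \frac{\ab{12}\ab{3e}}{[\mu3]}\sum_{l\in J}[\mu l]\ab{le}\ =\ -\ab{12}\ab{3e}^2\ .
\end{equation}
The leading power $t^{1-|J|}$ of $D$ comes from trees in which $J$ is connected. Such a tree is specified by the tree left after contracting $J$ to a point $e$, by a tree on $J$, by the leg $j_0$ whose arrow leaves $J$, and by the endpoints of the arrows entering $J$.

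If the baseline avoids $J$, the arrows inside $J$ have weight
\begin{equation}
\prod_{i\to l}\frac{[il]\ab{3l}}{y_{il}\ab{3i}}
\ =\ \ab{3j_0}^2\ \prod_{\rm edges}\frac{[il]\ab{3i}\ab{3l}}{y_{il}}\ \prod_{i\in J}\ab{3i}^{-2}\ .
\end{equation}
After \eqref{subst}, the sum of this over trees on $J$ is $\ab{3j_0}^2H(J)\prod_{i\in J}\ab{ie}^2$. If instead the baseline enters $J$ at $j$, the ratios $\ab{3l}/\ab{3i}$ are absent along the path from $j$ to $j_0$. The factor $\ab{3j_0}^2$ is then replaced by $\ab{3j}\ab{3j_0}$.

The sums over $j$, $j_0$ and the other endpoints are
\begin{equation}
\sum_{j\in J}\ab{3j}\lt_j=\ab{3e}\lt_e\ ,\quad
\sum_{j\in J}\ab{3j}^2\ep_j=\ab{3e}^2\,\frac{\la_3\lt_e}{\ab{3e}}\ ,\quad
\sum_{l\in J}\ep_i\cdot k_l=[ie]\frac{\ab{3e}}{\ab{3i}}\ ,
\end{equation}
with $i\in\Jb$. In both cases $J$ acts as a single positive leg with spinors $\la_e,\lt_e$, multiplied by $\ab{3e}^2H(J)\prod_{i\in J}\ab{ie}^2$.

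What remains is \eqref{D} for the positive legs $\Jb\cup e$. Under \eqref{subst}, the entries of its forest matrix become $\ab{jx}\ab{j'x}\Phi_{jj'}$, except that the diagonal of $\Phi$ has $x$ in place of $\la_b$ and includes a term $l=b$. This reduces to \eqref{Phi} when $x\to\la_b$, a limit we may take once the prefactors have cancelled against \eqref{jac}. With this understood, and with $b=2$, comparison with \eqref{Wpaths} gives
\begin{equation}
\label{D3}
t^{|J|-1}D\ \to\ \ab{3e}^2H(J)\,[W(1,2;\Jb\cup e)\,\mu]\ \ab{1x}\ab{2x}
\prod_{i\in J}\ab{ie}^2\prod_{i\in\Jb\cup e}\ab{ix}^2\ .
\end{equation}
Combining \eqref{XD}, \eqref{jac}, \eqref{X3} and \eqref{D3}, we obtain
\begin{equation}
\sum_\alpha N_\alpha\PT_T(\alpha)=\frac{\ab{3e}^2\,H(J)\,[\mu\,W(1,2;\Jb\cup e)]}{[\mu1][\mu2]}\ ,
\end{equation}
which proves \eqref{R3}.

Now take $R=\{2\}\cup J$. This time $X$ is finite. Momentum conservation gives $\la_e+\sum_{l\in L}[\mu l]\la_l=0$, and with the Schouten identity
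\begin{equation}
\label{X2}
X\ \to\ \ab{3x}^2\Big(-\ab{12}+\frac{\ab{32}\ab{1e}}{\ab{3e}}\Big)
\ =\ \ab{3x}^2\,\frac{\ab{13}\ab{e2}}{\ab{3e}}\ .
\end{equation}
The leading power $t^{-|J|}$ of $D$ requires every arrow which starts in $J$ to end in $R$. The baseline then runs from $1$ through some legs of $\Jb$, enters $R$, and runs through some legs of $J$ to $2$. Either sequence may be empty.

The forests in $\Jb$ and in $J$ are now independent, and the two parts of the tree are joined only by the square bracket at the point of entry. By \eqref{Wpaths}, the two spinors in that bracket are
\begin{equation}
\label{D2}
\ab{1x}\ab{ex}\prod_{j\in\Jb}\ab{jx}^2\ W(1,e;\Jb)
\qquad{\rm and}\qquad
\ab{2e}\prod_{j\in J}\ab{je}^2\ W(2,e;J)\ .
\end{equation}
In the first, the limit $x\to\la_e$ is understood as before. In the second we have read the path backwards from leg $2$. Combining \eqref{XD}, \eqref{jac}, \eqref{X2} and \eqref{D2}, with $\s_{21}\to\s_{e1}$, we obtain
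\begin{equation}
\sum_\alpha N_\alpha\PT_T(\alpha)=\frac{\ab{13}\,[W(1,e;\Jb)\,W(2,e;J)]}{[\mu1][\mu2]\ab{3e}\ab{e1}}\ ,
\end{equation}
which proves \eqref{R2}.

We have thus shown that, for every $n$,
\begin{equation}
\label{nmhv}
\begin{aligned}
&\cM(1^-,2^-,3^-,4^+,\ldots,n^+)\\[4pt]
&\quad=\ \frac1{[\mu1][\mu2]}\sum_{\emptyset\neq J\subseteq\{4,\ldots,n\}}
\Bigg\{\ab{12}^4\ab{3e}^6\,\frac{H(J)\,[\mu\,W(1,2;\Jb\cup e)]}{P_{3J}^2}\\
&\qquad\qquad\qquad+\bigg(\frac{\ab{13}^5\ab{2e}^4}{\ab{3e}\ab{e1}}\,
\frac{[W(1,e;\Jb)\,W(2,e;J)]}{P_{2J}^2}\ +\ 1\leftrightarrow2\bigg)\Bigg\}\ ,
\end{aligned}
\end{equation}
where in each term $e$ refers to the channel in the denominator.

The formula is rational and four-dimensional. It contains no sum over orderings, and each of its $3(2^{n-3}-1)$ terms takes $\cO(n^3)$ operations. As in the CSW rules, individual terms have spurious poles which cancel in the sum. One should not expect the sum to collapse to a single small determinant, since Zhang has shown how to recover a general permanent from these amplitudes \cite{zhang}.

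\subsection{The boundary term of the Risager shift}

Since \eqref{nmhv} is exact, we may apply to it the ordinary four-dimensional shift $\lt_a\to\lt_a+zw_a\mu$, with $\bw=(\ab{23},\ab{31},\ab{12})$. The brackets $[\mu a]$, the spinors $\la_e$ and $\lt_e$, and the function $H(J)$ do not change. In the numerators, the only change is in the diagonal of the matrix defining $W(a,b;S)$:
\begin{equation}
\label{Phiz}
\Phi_{jj}\ \to\ \Phi_{jj}+z\,w_a\,\frac{[j\mu]\ab{3a}\ab{ab}}{\ab{ja}\ab{3j}\ab{jb}}\ .
\end{equation}
Let $\cR_c(J;z)$ be the polynomials obtained from \eqref{R3} and \eqref{R2} by this replacement. The shifted amplitude is
\begin{equation}
\sum_{c,J}\frac{\cR_c(J;z)}{P_{cJ}^2\,(1-z/z_{cJ})}\ ,\qquad
z_{cJ}=-\frac{P_{cJ}^2}{w_c\ab{ce}}\ .
\end{equation}
Its poles produce the terms $\cR_c(J;z_{cJ})/P_{cJ}^2$, which are the MHV diagrams of \cite{bdipr}. The boundary term which must be added to those diagrams is therefore
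\begin{equation}
\label{boundary}
\cC_\infty\ =\ \sum_{c,J}\frac{\cR_c(J;0)-\cR_c(J;z_{cJ})}{P_{cJ}^2}\ ,
\end{equation}
for every $n$. The failure of the expansion of \cite{bdipr} at NMHV level is thus repaired, diagram by diagram, by omitting the diagonal term \eqref{Phiz}. By the results of \cite{bbc,bef}, the sum \eqref{boundary} vanishes for $n\leq11$, although this is not manifest term by term.

\section{Applications to other helicity sectors}

For $K>3$ one would like to iterate \eqref{rec} until only MHV vertices remain. The estimate \eqref{deg} does not apply directly to the sub-amplitudes, because an internal polarisation need not have the form \eqref{pol}. We will instead use all $K-2$ shift parameters at once.

Let $T$ be a CSW diagram. Since $\Delta_T(0)\neq0$, the linear equations
\begin{equation}
\sum_az_a\la_a=0\ ,\qquad P_e^2+\ell_e(\bz)=0\quad\mbox{for all $e$ in $T$}
\end{equation}
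have a unique solution $\bz_T$. This is the point used in \cite{bdipr} to put all internal lines on shell. The matrix defining $\Delta_T(\varphi)$ differs from that defining $\Delta_T(0)$ by a matrix of rank one, and so
\begin{equation}
\Delta_T(\varphi)\ =\ \Delta_T(0)\,\big(1+\varphi(\bz_T)\big)\ .
\end{equation}

Now set $\varphi_4=0$ in \eqref{master}, which removes all but the CSW diagrams. The products $(1+\varphi_1)(1+\varphi_2)(1+\varphi_3)$ span the polynomials of degree at most three. For any such polynomial $g$ we therefore have the sum rule
\begin{equation}
\label{sumrule}
g(0)\,\cA(\alpha)\ =\ \sum_{T\,\in\,{\rm CSW}}g(\bz_T)\ \frac{\prod_v\ab{a_vb_v}^4}{\prod_eP_e^2}\ \PT_T(\alpha)\ .
\end{equation}
If $K\leq6$, the bound \eqref{deg} allows the choice $g=N_\alpha$. Summing over orderings gives
\begin{equation}
\label{pre}
\cM(0)\ =\ \sum_{T\,\in\,{\rm CSW}}\frac{\prod_v\ab{a_vb_v}^4}{\prod_eP_e^2}\
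\sum_\alpha N_\alpha(\bz_T)\,\PT_T(\alpha)\ .
\end{equation}

The gain is that the numerators are now evaluated with every internal line on shell. At $\bz_T$ the four-dimensional part of each internal momentum is null, with holomorphic spinor $\la_e$. At every vertex we then have $k_i\cdot k_l=\ab{il}[il]$, in terms of the shifted spinors $\lt$. Points with $\s_{il}=\ab{il}/(\ab{ix}\ab{lx})$ solve the scattering equations of that vertex, because
\begin{equation}
\sum_{l\neq i}\frac{k_i\cdot k_l}{\s_{il}}\ =\ \ab{ix}\sum_l[il]\ab{lx}\ =\ 0\ .
\end{equation}
Under these conditions the inner sum in \eqref{pre} factorises, by Eq.~\eqref{fact} of the appendix. Hence, for $K\leq6$ and every $n$,
\begin{equation}
\label{rules}
\cM(1^-,\ldots,K^-,(K+1)^+,\ldots,n^+)\ =\
\sum_{T\,\in\,{\rm CSW}}\ \prod_e\frac1{P_e^2}\ \sum_{\rm states}\ \prod_v\cM_v(\bz_T)\ .
\end{equation}

The diagrams and propagators in \eqref{rules} are those of gauge theory, without colour ordering. The sum over states runs over the four transverse values of $\ep$ on each internal line. The vertex is
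\begin{equation}
\label{vertex}
\cM_v\ =\ \ab{a_vb_v}^4\sum_\gamma\frac{N^{(v)}_\gamma}{\ab{\gamma_1\gamma_2}\cdots\ab{\gamma_{n_v}\gamma_1}}\ ,
\end{equation}
where $N^{(v)}_\gamma$ are the numerators of section 2 for the $n_v$ legs of $v$. This is the on-shell amplitude \eqref{dc} with an MHV Yang-Mills factor. The sum over $\gamma$ need not be carried out. Up to a normalisation fixed by $n_v$, it is the reduced Pfaffian of \cite{chy} on the single solution given above \cite{trees,et}.

Together with its parity conjugate, \eqref{rules} covers all graviton amplitudes with at most six legs of one helicity. In particular it covers every helicity configuration with $n\leq13$.

For $K\geq7$ the falloff \eqref{fall} and the recursion relation \eqref{rec} still hold. Equation \eqref{pre} also holds if each $N_\alpha$ is replaced by its Taylor polynomial of degree three. The argument of the appendix does not apply to these truncated numerators, however, and we do not claim \eqref{rules} in this range. Whether a further lift gives factorised vertices for all $K$ remains open.

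\appendix
\section{Factorisation of the numerators}

Section 4 uses the factorisation of the function \eqref{I}. This property is known for the reduced Pfaffian \cite{chy,dg}. We include a proof because we need it at the special momenta $\bz_T$.

Let $T$ be a diagram whose internal momenta are all null and non-zero. At each vertex choose distinct points which solve the scattering equations of that vertex, and let $I_v$ be the function \eqref{I} for its legs. The statement is
\begin{equation}
\label{fact}
\sum_{\alpha}N_\alpha\prod_v\PT(\alpha_v)\ =\ \sum_{\rm states}\ \prod_vI_v\ ,
\end{equation}
up to a fixed constant for each internal line. On the left, $\alpha$ runs over the orderings for which $T$ is planar, and $\alpha_v$ is the induced ordering at $v$. On the right, the polarisations at the two ends of a line of momentum $P$ are contracted with the projector $1-(P\otimes r+r\otimes P)/(P\cdot r)$, where $r$ is a generic null vector.

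Suppose first that the dimension is large and the kinematics are otherwise generic. Let $m(\alpha|\beta)$ be the doubly ordered amplitudes of the cubic bi-adjoint scalar theory. Then $\sum_\alpha N_\alpha\,m(\alpha|\beta)$ is the colour-ordered Yang-Mills amplitude with polarisations $\ep_i$ \cite{chy,et}. Take $\beta$ planar for $T$, and take the residue on all internal lines of $T$. Tree-level factorisation in the two theories gives
\begin{equation}
\label{paired}
\sum_\alpha N_\alpha\prod_vm(\alpha_v|\beta_v)\ =\
\sum_{\rm states}\ \prod_v\ \sum_\gamma N^{(v)}_\gamma\,m(\gamma|\beta_v)\ ,
\end{equation}
for every choice of the cyclic orderings $\beta_v$.

Now $m(\gamma|\beta_v)$ is a sum of $\PT(\gamma)\PT(\beta_v)$, with non-zero weights, over the $(n_v-3)!$ solutions of the scattering equations. As a matrix it has rank $(n_v-3)!$ \cite{chy}. The factors $\PT(\beta_v)$ therefore span all functions on the set of solutions, and \eqref{paired} implies \eqref{fact} on each solution separately.

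It remains to remove the assumption of generic kinematics. Both sides of \eqref{fact} are rational in the points and in the scalar products of the $k_i$, the $\ep_i$ and $r$. Their only denominators are $\s_{il}$ and $P_e\cdot r$. They do not depend on the dimension, because a tree produces no trace of the projector.

In a large dimension the scalar products are subject only to linear conditions: momentum conservation, transversality, and the vanishing of $k_i^2$, $P_e^2$ and $r^2$. For fixed distinct points, the scattering equations are $\sum_v(n_v-3)$ further independent linear conditions. The admissible points and scalar products thus form a vector bundle over a product of configuration spaces, which is an irreducible variety. We have proved \eqref{fact} on a non-empty open subset of it. The identity therefore holds wherever $P_e\cdot r\neq0$, and in particular for the six-dimensional data of section 4.

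\end{document}
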